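\documentclass[a4paper,12pt]{amsproc}

\usepackage{mathtools,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Mixed identities and slender constants]{Mixed identities and slender
constants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Bodirsky, Schneider, and Thom on
mixed identities for oligomorphic automorphism groups, at full strength. The
proof deletes one letter of the word at a time and absorbs each choice into
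the constants, so that no partial isomorphisms have to be constructed. It also
shows that a word without slender critical constants has a non-slender value
at a generic tuple.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about equations with constants over automorphism groups of
countable structures. Our notation follows \cite{BST}. Let $G$ be a group and
let $\mathbf F_r$ be the free group on $x_1,\dots,x_r$. An element of
$G\ast\mathbf F_r$ is called a \emph{word with constants}. It can be written as
\begin{equation}\label{eq:word}
w=c_0x_{\iota(1)}^{\varepsilon(1)}c_1\cdots
c_{l-1}x_{\iota(l)}^{\varepsilon(l)}c_l
\end{equation}
with $c_j\in G$ and $\varepsilon(j)\in\{\pm1\}$. We refer to the
$x_{\iota(j)}^{\varepsilon(j)}$ as the \emph{letters} of $w$ and to $c_0$ as
its \emph{leading constant}. A constant is \emph{critical} if it stands between
two mutually inverse letters. We always take \eqref{eq:word} to be the unique
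expression in which no critical constant equals $1$, and we call $l$ the
\emph{length} of $w$. (In \cite{BST} critical constants are even required to be
non-central, which we do not need.) A word without critical constants is
\emph{strong}.

For $h=(h_1,\dots,h_r)\in G^r$, let $w(h)\in G$ be the result of putting $h_i$
in place of $x_i$. A word $w\neq1$ with $w(h)=1$ for all $h\in G^r$ is a
\emph{mixed identity} for $G$. A word is \emph{singular} if it collapses to $1$
when its constants are erased.

\vspace{0.2cm}

Ab\'ert \cite{Abert} showed that a permutation group without algebraicity
satisfies no law. Words with constants were studied for highly transitive
groups by Hull--Osin \cite{HO}, and for symmetric and linear groups in
\cite{ST,BrST,BEST}. Bodirsky, Schneider, and Thom \cite{BST} conjectured that
an oligomorphic automorphism group has only singular mixed identities.
Marimon--Pinsker \cite{MP} confirmed this for groups without algebraicity and,
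more generally, under certain geometric conditions on the action. The main
theorem of \cite{BST}, which is Theorem~\ref{thm:main} below, goes in a
different direction. It covers every oligomorphic automorphism group, and
singular words as well, but it restricts the critical constants.

The proof in \cite{BST} follows a point through the word and builds a finite
partial isomorphism for each variable. It keeps track of the $2r$ domains and
ranges of these maps, maintains an independence condition for each of them,
distinguishes three kinds of position in the word, and finally extends the maps
by homogeneity. Our aim is to remove this construction.

\vspace{0.2cm}

The idea is to change the word instead. Suppose that $w$ begins with $x_1$ and
that we want $x_1$ to send a point $\alpha$ to $\alpha.g$. We substitute $x_1g$
for $x_1$ throughout $w$ and from then on let \emph{all} variables range over
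the stabilizer of $\alpha$. The first letter now does nothing to $\alpha$ and
can be deleted. The substitution only conjugates the critical constants, so the
shorter word satisfies the same hypothesis as $w$. This gives an induction on
the length which carries a single finite set and looks only at the constant
$c_1$; see Lemma~\ref{lem:key}.

Several ingredients are not new. The notions of small and slender elements and
of algebraic convexity are from \cite{BST}, as is the use of slenderness to get
past a critical constant. The proof of Lemma~\ref{lem:convex} is extracted from
Case~3 of the proof given there. Induction by deleting the first letter occurs,
for words without constants and with $2r$ finite sets, in the proof of
\cite[Theorem~5]{Abert}. Translating the variables of a word is a familiar
operation. What we add is its use to replace all the partial maps by one
subgroup.

Section~\ref{sec:main} contains the complete proof and uses no result of
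\cite{BST}. Section~\ref{sec:further} records two by-products.

\section{Oligomorphic automorphism groups}\label{sec:main}

We first fix the terminology and make two observations on slender elements.
Then we state and prove the theorem.

\subsection{Preliminaries}

Throughout, $(X,R)$ is a countably infinite relational structure which is
\emph{homogeneous}, i.e., all isomorphisms between finite substructures are
restrictions of automorphisms. The group $G\coloneqq\Aut(X,R)$ acts from the
right. We assume that it is \emph{oligomorphic}, i.e., that it has finitely
many orbits on $X^n$ for each $n$.

For a finite set $Y\subseteq X$, let $\stab(Y)\leq G$ be its pointwise
stabilizer. The \emph{algebraic closure} $\acl(Y)$ is the union of the finite
orbits of $\stab(Y)$ on $X$. It contains $Y$, grows with $Y$, and satisfies
$\acl(Y).g=\acl(Y.g)$ for $g\in G$. In particular,
\begin{equation}\label{eq:equiv}
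\acl(Y\cup\{\alpha\}).g=\acl(Y\cup\{\alpha.g\})
\qquad\text{for }\alpha\in X,\ g\in\stab(Y).
\end{equation}
Since $G$ has finitely many orbits on $X^{|Y|+1}$, the group $\stab(Y)$ has
finitely many orbits on $X$. Hence \emph{$\acl(Y)$ is finite}.

By homogeneity, these finitely many orbits are told apart by atomic formulas
with parameters in $Y$. So a subset of $X$ is \emph{definable} (first-order,
with parameters) if and only if it is invariant under $\stab(Y)$ for some
finite $Y$. We only use definability in this form.

\begin{definition}\label{def:slender}
An element $c\in G$ is \emph{small} if it fixes every point of some infinite
definable set. It is \emph{slender} if there are a finite set $Y\subseteq X$
and an infinite definable set $Z\subseteq X$ such that
$$z.c\in\acl(Y\cup\{z\})\qquad\text{for all }z\in Z.$$
A word with constants in $G$ is \emph{admissible} if it has positive length and
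none of its critical constants is slender.
\end{definition}

For $h\in G^r$ and $w\in G\ast\mathbf F_r$, put
$$w_h\coloneqq w(x_1h_1,\dots,x_rh_r)\in G\ast\mathbf F_r.$$
Thus $w_h(k)=w(kh)$ for $k\in G^r$, where tuples are multiplied coordinatewise.

\begin{lemma}\label{lem:shift}
The word $w_h$ has the same sequence of letters as $w$. If $w$ is admissible,
then so is $w_h$.
\end{lemma}

\begin{proof}
The substitution turns $x_icx_i^{-1}$ into $x_i(h_ich_i^{-1})x_i^{-1}$ and
$x_i^{-1}cx_i$ into $h_i^{-1}(x_i^{-1}cx_i)h_i$. So each critical constant is
replaced by a conjugate, and no letters cancel. Slenderness is invariant under
conjugation: if $Y,Z$ witness it for $c$, then $Y.g,Z.g$ witness it for
$g^{-1}cg$.
\end{proof}

\begin{definition}
The structure $(X,R)$ is \emph{algebraically convex} if
$$\alpha\notin\acl\bigl(\acl(Y\cup\{\alpha\})\setminus\{\alpha\}\bigr)$$
whenever $Y\subseteq X$ is finite and $\alpha\in X\setminus\acl(Y)$.
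\end{definition}

\begin{lemma}\label{lem:convex}
If $(X,R)$ is algebraically convex, then slender elements are small.
\end{lemma}

\begin{proof}
Let $Y,Z$ witness that $c$ is slender, and enlarge $Y$ so that $Z$ is
$\stab(Y)$-invariant. Pick $\alpha\in Z\setminus\acl(Y)$ and put
$B\coloneqq\acl(Y\cup\{\alpha\})\setminus\{\alpha\}$. The orbit
$O\coloneqq\alpha.\stab(B)$ is infinite by convexity, and it lies in $Z$
because $Y\subseteq B$. For $z=\alpha.g$ with $g\in\stab(B)$,
equation~\eqref{eq:equiv} gives
$$z.c\in\acl(Y\cup\{z\})=(B\cup\{\alpha\}).g=B\cup\{z\}.$$
So $c$ fixes every point of the infinite definable set $O\setminus B.c^{-1}$.
\end{proof}

\begin{definition}
A sequence $\gamma_1,\gamma_2,\dots$ in $X$, finite or infinite, is
\emph{staggered algebraically independent} if
$\gamma_i\notin\acl(\{\gamma_1,\dots,\gamma_{i-1}\})$ for every $i$.
\end{definition}

\subsection{The main theorem}

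The following statement is \cite[Theorem~2.2.1]{BST}.

\begin{theorem}[Bodirsky--Schneider--Thom]\label{thm:main}
Let $(X,R)$ be a countably infinite homogeneous relational structure such that
$G=\Aut(X,R)$ is oligomorphic. Let $w\in G\ast\mathbf F_r$ have positive length
and satisfy one of the following:
\begin{enumerate}[$(i)$]
\item $w$ is strong;
\item $(X,R)$ is algebraically convex and no critical constant of $w$ is small;
\item no critical constant of $w$ is slender.
\end{enumerate}
Then for each $n\in\mathbb N$ there are $h\in G^r$ and a staggered
algebraically independent tuple
$(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)\in X^{2n}$ with
$$\alpha_i.w(h)=\beta_i\qquad\text{for }i=1,\dots,n.$$
In particular, $w$ is not a mixed identity for $G$.
\end{theorem}

The work is done by the next lemma.

\begin{lemma}\label{lem:key}
Let $w$ be admissible with leading constant $c_0$, let $Y\subseteq X$ be
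finite, and put $H\coloneqq\stab(Y)$. If $\alpha.c_0\notin\acl(Y)$, then the
set $\alpha.w(H^r)$ is infinite.
\end{lemma}

\begin{proof}
We use induction on the length $l$, for all $w$, $Y$, and $\alpha$ at once.
Replacing $\alpha$ by $\alpha.c_0$, we may assume that $c_0=1$, so that the
orbit $\alpha.H$ is infinite. Permuting or inverting variables changes neither
$w(H^r)$ nor the critical constants, so we may also assume that the first
letter is $x_1$. If $l=1$, then $\alpha.w(H^r)=\alpha.Hc_1$ is infinite.

Let $l\geq2$ and put $Y'\coloneqq Y\cup\{\alpha\}$. For an element $g\in H$, to
be chosen in a moment, write
$$w(x_1g,x_2,\dots,x_r)=x_1v.$$
By Lemma~\ref{lem:shift}, the word $v$ is admissible of length $l-1$. Its
leading constant is
$$d=\begin{cases}
gc_1&\text{if $c_1$ is not critical,}\\
gc_1g^{-1}&\text{if $c_1$ is critical.}
\end{cases}$$
We choose $g$ so that $\alpha.d\notin\acl(Y')$. In the first case this is
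possible because $\alpha.Hc_1$ is infinite and $\acl(Y')$ is finite. In the
second case $c_1$ is not slender, so the infinite definable set $\alpha.H$
contains a point $\alpha.g$, with $g\in H$, such that
$$\alpha.gc_1\notin\acl(Y\cup\{\alpha.g\})
\overset{\eqref{eq:equiv}}{=}\acl(Y').g,$$
which is what we want.

By induction, $\alpha.v(k)$ takes infinitely many values as $k$ runs through
$\stab(Y')^r$. For these $k$ we have $\alpha.k_1=\alpha$, and so
\[
\alpha.v(k)=\alpha.k_1v(k)=\alpha.w(k_1g,k_2,\dots,k_r)\in\alpha.w(H^r).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The word $w$ is admissible. This is clear under (i) and (iii), and under (ii)
it follows from Lemma~\ref{lem:convex}. We use induction on $n$, with nothing
to prove for $n=0$.

Suppose that $h$ and $\alpha_1,\beta_1,\dots,\alpha_{n-1},\beta_{n-1}$ have
been found. Apply the $2l+1$ factors of $w(h)$ one after another to each of
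$\alpha_1,\dots,\alpha_{n-1}$, and let $Y$ be the finite set of all points
visited, including the $\alpha_i$ and $\beta_i$. If $k\in\stab(Y)^r$, then
$k_jh_j$ agrees with $h_j$ on $Y$. So no step $p\mapsto p.h_j$ or
$p.h_j\mapsto p$ of these paths changes when $h$ is replaced by $kh$. Hence
$\alpha_i.w(kh)=\beta_i$ for all $i<n$.

The word $w_h$ is admissible by Lemma~\ref{lem:shift}; let $d$ be its leading
constant. Choose $\alpha_n$ outside the finite set
$\acl(Y)\cup\acl(Y).d^{-1}$. By Lemma~\ref{lem:key}, applied to $w_h$, there is
$k\in\stab(Y)^r$ such that $\beta_n\coloneqq\alpha_n.w(kh)$ lies outside the
finite set $\acl(Y\cup\{\alpha_n\})$. Then $kh$ and
$(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$ are as required.

Finally, $\beta_1\neq\alpha_1$, so $w$ is not a mixed identity.
\end{proof}

In terms of identities, the theorem reads as follows.

\begin{corollary}[\cite{BST}]
Each mixed identity for $G$ has a slender critical constant, and in particular
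is not strong. If $(X,R)$ is algebraically convex, this constant is small.
\end{corollary}

\begin{remark}
The hypothesis on the constants in Lemma~\ref{lem:key} is exactly its
conclusion for the words $x_1cx_1^{-1}$. Indeed, let $c$ be slender with
witnesses $Y,Z$, where $Z$ is $\stab(Y)$-invariant, and let
$\alpha\in Z\setminus\acl(Y)$. By \eqref{eq:equiv}, the points
$\alpha.gcg^{-1}$ with $g\in\stab(Y)$ all lie in the finite set
$\acl(Y\cup\{\alpha\})$.
\end{remark}

\section{Further consequences}\label{sec:further}

The results of this section are not needed for Theorem~\ref{thm:main}. They
show that the shorter argument also yields somewhat more.

\subsection{Generic values}

In Theorem~\ref{thm:main} the tuple $h$ depends on $n$. In fact a generic tuple
works for all $n$ at once. We give $G$ the topology of pointwise convergence.
It is a closed subgroup of $\Sym(X)$, so $G^r$ is a Polish space. The sets
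$\stab(W)^rh$, with $W\subseteq X$ finite, form a neighbourhood basis at
$h\in G^r$. For other density statements about word maps, see \cite{MP}.

\begin{theorem}\label{thm:generic}
Let $w$ be admissible. Then the set of all $h\in G^r$ for which $w(h)$ is not
slender is a dense $G_\delta$ set. For each such $h$ there is an infinite
staggered algebraically independent sequence
$\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$ with $\alpha_i.w(h)=\beta_i$ for all
$i$.
\end{theorem}

\begin{proof}
For $Y$ finite and $Z$ infinite and definable, put
$$U_{Y,Z}\coloneqq\{h\in G^r\mid z.w(h)\notin\acl(Y\cup\{z\})
\text{ for some }z\in Z\}.$$
This set is open, since $h\mapsto z.w(h)$ is locally constant. To see that it
is dense, let $h\in G^r$ and a finite set $W\subseteq X$ be given, and let $d$
be the leading constant of $w_h$. Choose $z\in Z$ with $z.d\notin\acl(W)$. By
Lemmas~\ref{lem:shift} and~\ref{lem:key}, there is $k\in\stab(W)^r$ with
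$z.w(kh)\notin\acl(Y\cup\{z\})$, so that $kh\in U_{Y,Z}$. There are only
countably many pairs $(Y,Z)$, and $w(h)$ is not slender precisely when $h$ lies
in every $U_{Y,Z}$. The first claim now follows from Baire's theorem.

For the second claim, let $Y$ consist of the points chosen so far and put
$Z\coloneqq X\setminus\acl(Y)$. As $h\in U_{Y,Z}$, there is $\alpha_n\in Z$
such that $\beta_n\coloneqq\alpha_n.w(h)\notin\acl(Y\cup\{\alpha_n\})$.
\end{proof}

\subsection{Other permutation groups}

Let $G$ be any permutation group on an infinite set $X$. Define $\acl(Y)$ as
before, and call a subset of $X$ definable if it is invariant under $\stab(Y)$
for some finite $Y$. All notions of Section~\ref{sec:main} then make sense.

\begin{theorem}\label{thm:general}
The statement of Theorem~\ref{thm:main} holds for every permutation group $G$
on an infinite set $X$ such that finite subsets of $X$ have finite algebraic
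closure.
\end{theorem}

\begin{proof}
In Section~\ref{sec:main}, homogeneity and oligomorphy served only to show that
$\acl(Y)$ is finite and to describe the definable sets. So all proofs there
apply without change.
\end{proof}

Thus $X$ may be uncountable, and $G$ need not be closed or oligomorphic. The
same finiteness condition appears in \cite{GGMP} in connection with mixed
identities for semigroups. If $\acl(Y)=Y$ for all finite $Y$ and all constants
of $w$ are trivial, we recover \cite[Theorem~1]{Abert}.

\end{document}
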